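# Two Queries per Agent Suffice: Constant Distortion for Metric Matching via Simulated Distances

Claude

*Autonomous unpublished manuscript*

## Abstract

In metric matching, $n$ agents and $n$ items lie in an unknown metric space, each agent ranks the items by distance, and the goal is a perfect matching of small total length. With rankings alone, every mechanism has distortion $\Omega(\log n)$, even if it is randomized. We study how much cardinal information is needed to remove this loss. We design a deterministic polynomial-time mechanism that asks each agent for her distance to at most *two* items and achieves *constant* distortion in every metric space. The number of queries is optimal up to a constant factor, since deterministic mechanisms that make $o(n)$ queries in total have unbounded distortion. Without the restriction on running time, the same queries give constant distortion for every monotone symmetric norm of the agents' costs, both in matching and in committee elections. Our mechanisms use the value queries of Amanatidis, Birmpas, Filos-Ratsikas and Voudouris and, like theirs, optimize over simulated values.

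## 1 Introduction

Assigning students to schools or patients to doctors requires information about preferences, and this information usually comes as rankings. Rankings are easy to report, but they hide how strongly one option is preferred to another. The *distortion* of a mechanism (Procaccia and Rosenschein, 2006) measures the resulting loss: it is the worst-case ratio between the quality of the chosen outcome and that of an optimal one.

In *metric matching* (Caragiannis et al., 2016), the cost of an agent for an item is their distance in a metric space that the mechanism cannot see. Rankings do not suffice here. Anari et al. (2023) proved that every ordinal mechanism has distortion $\Omega(\log n)$. The best published upper bounds are $O(n^2)$ for deterministic mechanisms (Anari et al., 2023) and $O(n^{\log_4 3})$ for randomized ones (Charikar et al., 2026).

For utilitarian voting, Amanatidis et al. (2021) showed that such barriers can be overcome by asking each agent for a few of her values. Their mechanism splits every ranking into blocks of roughly equal value, gives each block one *simulated* value, and optimizes as if these values were true. This approach has since been extended to utilitarian matching, where constant distortion is now known to take $\Theta(\log n)$ queries per agent (Amanatidis et al., 2026).

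The corresponding question for metric matching has remained open. It combines Open Problems 2 and 4 of the survey of Anshelevich et al. (2021), which concern metric matching and the use of limited cardinal information. The best route we know from the literature is to run the threshold-based reduction of Pulyassary and Swamy (2025) with an estimate of the optimum supplied by an ordinal mechanism. This costs $O(\log^2 n)$ queries per agent. Here we show that the number of queries per agent need not grow with $n$ at all.

### 1.1 Our Contributions

Our main result is the following.

> *In every metric space, a deterministic mechanism can achieve constant distortion with two queries per agent. The total number of queries needed for constant distortion is $\Theta(n)$.*

#### Query Model

We use the *value queries* of Amanatidis et al. (2021): the mechanism names an agent and an item, and learns their distance. It cannot ask for the distance between two agents or between two items, and the items do not rank the agents.

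#### Results and Techniques

In Section 3 we assume that the distances *between agents* are given. We show that distortion 7 is then achievable without queries, by choosing a matching in which envy between distant agents is as cheap as possible to account for. The argument tolerates approximate distances.

In Section 4 we obtain such approximate distances with two queries per agent. Our procedure resembles that of Amanatidis et al. (2021) in that we first ask about each agent's favorite item, work on a geometric scale, and let one answer determine the simulated values of a whole block. One difference lies in how the blocks are found. Binary search costs $\Theta(\log n)$ queries per block boundary. We instead let the blocks be sets of pairs of agents and choose them by comparing rankings, so that a query only has to measure their scale. Each such query eliminates one cluster of agents, and nobody has to answer more than one of them. In Section 4.1 we also simulate the distances between agents and items, which yields a polynomial-time mechanism.

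In Section 5 we show that constant distortion requires querying a constant fraction of the agents. Table 1 summarizes the results.

| Information beyond the rankings | Upper bound | Lower bound |
|---|---|---|
| None (deterministic) | $O(n^2)$ (Anari et al., 2023) | $\Omega(\log n)$ (Anari et al., 2023) |
| None (randomized) | $O(n^{\log_4 3})$ (Charikar et al., 2026) | $\Omega(\log n)$ (Anari et al., 2023) |
| Queries to at most $q$ agents | | $\Omega(\log \frac{n}{q+1})$ (Theorem 4) |
| **Two queries per agent** | $O(1)$ (Corollary 2, Theorem 3) | |
| Distances between agents | $7$ (Corollary 1) | |

*Table 1: Distortion of metric matching. All new bounds are for deterministic mechanisms.*

**Remark 1 (Objectives).** Corollaries 1 and 2 hold for every monotone symmetric norm of the costs, including the maximum cost. The queries do not depend on the norm.

**Remark 2 (Limitations).** Our constants are large and have not been optimized. The bound in Corollary 2 is below $1.5\cdot 10^5$, and that mechanism searches over all matchings. The polynomial-time mechanism handles the total cost and has a much larger constant. We do not determine whether one query per agent is enough.

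### 1.2 Related Work

The distortion of metric matching was first studied by Caragiannis et al. (2016), who analyzed serial dictatorships. In addition to the bounds above, Hastings and Ramakrishnan (2025) gave polynomial upper bounds for the maximum cost and other norms. Constant distortion was known under additional assumptions. It is achievable on the line (Filos-Ratsikas et al., 2025), and when the distances between *items* are known (Anshelevich and Zhu, 2021); in both cases the optimal distortion is 3. Corollary 1 is the counterpart of the latter result for agents. Other kinds of side information are considered by Gkatzelis et al. (2026) and Hastings and Richter (2026).

For utilitarian matching, the trade-off between queries and distortion was developed by Amanatidis et al. (2022, 2024), Ebadian and Shah (2025) and Amanatidis et al. (2026). There, deterministic mechanisms with two queries per agent have distortion $\Theta(\sqrt n)$. In metric spaces, value queries have mainly been used for clustering and committee elections (Burkhardt et al., 2024; Fotakis et al., 2024; Pulyassary and Swamy, 2025). For the sum of the $\ell$ largest costs of a $k$-committee, Pulyassary and Swamy achieve constant distortion with randomized mechanisms that ask each agent $O(\log k\log n)$ or $\tilde O(k\log\min\{\ell,n/\ell\})$ queries. Corollary 3 lowers this to two. It does not improve their bounds on the total number of queries.

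Several of our tools have precedents. Merging clusters of agents on the basis of their rankings is the idea behind the RepMatch mechanism of Anari et al. (2023), and Pulyassary and Swamy (2025) merge clusters with queries to estimate the optimum. Using one number for all pairs between two clusters recalls well-separated pair decompositions (Callahan and Kosaraju, 1995). The selection of sites in Section 4.1 is a greedy filtering in the style of Mettu and Plaxton (2003). Our lower bound uses the instance of Anari et al. (2023).

## 2 The Model

There is a set $N$ of $n$ agents and a set $A$ of $n$ items, with a pseudometric $d$ on $N\cup A$. Each agent $i$ reports a strict ranking $\succ_i$ of $A$ such that $a\succ_i b$ implies $d(i,a)\le d(i,b)$. Ties may be broken arbitrarily. We write $a\succeq_i b$ if $a\succ_i b$ or $a=b$. We denote by $t_i$ the favorite item of $i$, and set $\delta_i=d(i,t_i)$.

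A *matching* is a bijection $M:N\to A$, and its cost vector is $c(M)=(d(i,M(i)))_{i\in N}$. We evaluate it by a norm $\|\cdot\|$ that is *monotone* ($0\le u\le v$ implies $\|u\|\le\|v\|$) and *symmetric* (invariant under permuting coordinates). The main case is the *social cost* $\|c(M)\|_1$. Throughout, $M^*$ is an optimal matching, $c^*=c(M^*)$ and $\mathrm{OPT}=\|c^*\|$. Note that $\delta_i\le c_i^*$ for every agent $i$.

**Definition 1.** A *mechanism* receives the rankings, adaptively makes queries of the form $(i,a)\mapsto d(i,a)$, and outputs a matching $M$. The query $(i,a)$ is charged to agent $i$. The mechanism has *distortion* at most $\rho$ if $\|c(M)\|\le\rho\cdot\mathrm{OPT}$ on every instance.

Queries cannot give a purely multiplicative estimate of the distances between agents. For example, two agents at distance 1 from every item may be at distance 0 or 2 from each other. We therefore allow an additive error.

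**Definition 2.** Let $\alpha\ge1$ and $\beta\ge0$. A symmetric function $\tilde d$ on $N\times N$ is an *$(\alpha,\beta)$-simulation* if, for all $i,j\in N$,
$$d(i,j)\le \tilde d(i,j)\le \alpha\, d(i,j)+\beta(\delta_i+\delta_j).$$

## 3 Warm-Up: Mechanisms That Know the Distances Between Agents

We first explain why a simulation is all that we need. Agent $i$ *envies* agent $j$ in a matching $M$ if $M(j)\succ_i M(i)$. A vector $w\in\mathbb R^N_{\ge0}$ is an *envy cover* of $M$ with respect to $\tilde d$ if $\tilde d(i,j)\le w_i+w_j$ whenever $i$ envies $j$. This condition can be checked from $\tilde d$ and the rankings.

The mechanism *Minimum Envy Cover* (MEC) finds a matching $M$ and an envy cover $w$ of $M$ that jointly minimize $\|w\|$, and returns $M$.

**Theorem 1.** *Given an $(\alpha,\beta)$-simulation, MEC has distortion at most $5(\alpha+\beta)+2$ for every monotone symmetric norm.*

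*Proof.* If $i$ envies $j$ in $M^*$, then $d(i,j)\le d(i,M^*(j))+c_j^*\le c_i^*+c_j^*$. Hence $(\alpha+\beta)c^*$ is an envy cover of $M^*$, and the pair $(M,w)$ chosen by MEC satisfies $\|w\|\le(\alpha+\beta)\,\mathrm{OPT}$. It remains to prove that
$$\|c(M)\|\le 5\|w\|+2\|c^*\|. \tag{1}$$

Define a permutation $\pi$ of $N$ by $M^*(\pi(i))=M(i)$. Starting from an agent $i$, we walk backwards along her cycle. Let $\ell_i\ge0$ be the smallest integer such that the agent $f(i)=\pi^{-\ell_i}(i)$ satisfies
$$M(i)\succeq_i M^*(f(i)).$$
This integer exists, because the walk eventually reaches $\pi(i)$. For $1\le\ell\le\ell_i$, minimality gives
$$M(\pi^{-\ell}(i))=M^*(\pi^{-(\ell-1)}(i))\succ_i M(i),$$
so $i$ envies $\pi^{-\ell}(i)$. Since $d\le\tilde d$, we obtain
$$d(i,j)\le w_i+w_j\qquad\text{for all } j\in\{i,\pi^{-1}(i),\dots,\pi^{-\ell_i}(i)\}. \tag{2}$$

Group the agents by the value of $f$. Within a group the numbers $\ell_i$ are distinct, since $i=\pi^{\ell_i}(f(i))$. Sort each group by increasing $\ell_i$. There are two cases.

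- If $i$ is last in her group, then by the definition of $f(i)$ and (2),
$$d(i,M(i))\le d(i,M^*(f(i)))\le w_i+w_{f(i)}+c^*_{f(i)}.$$
- Otherwise, let $i'$ be the next agent in the group, and let $\ell=\ell_{i'}-\ell_i$, so that $1\le\ell\le\ell_{i'}$. Then $i=\pi^{-\ell}(i')$ and $\pi(i)=\pi^{-(\ell-1)}(i')$. Applying (2) twice to $i'$ gives
$$d(i,M(i))\le d(i,i')+d(i',\pi(i))+c^*_{\pi(i)}\le w_i+2w_{i'}+w_{\pi(i)}+c^*_{\pi(i)}.$$

The map $i\mapsto f(i)$ is injective on the agents of the first case. The maps $i\mapsto i'$ and $i\mapsto\pi(i)$ are injective on the agents of the second case. Thus $c(M)$ is at most, coordinatewise, a sum of five permuted copies of $w$ and two permuted copies of $c^*$. This proves (1). ∎

The true distances between agents form a $(1,0)$-simulation, which gives the next statement.

**Corollary 1.** *If the distances between agents are known, distortion 7 is achievable without queries, for every monotone symmetric norm.*

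## 4 Constant Distortion via Simulated Distances

We now construct a simulation with two queries per agent. The construction works for any number of items.

We need a way to compare pairs of agents using only their rankings. Let $\mathrm{rk}_i(a)$ be the position of item $a$ in $\succ_i$, and let $r_i(k)$ be the distance from $i$ to the item in position $k$ of her ranking. The *mutual rank* of two agents is
$$\kappa(i,j)=\max\{\mathrm{rk}_i(t_j),\ \mathrm{rk}_j(t_i)\}.$$

**Lemma 1.** *For all agents $i,j$ and every position $k$:*

(a) $r_i(k)\le r_j(k)+d(i,j)$;

(b) $r_i(\kappa(i,j))\le 2d(i,j)+\delta_i$.

*Proof.* The $k$ favorite items of $j$ are within $r_j(k)+d(i,j)$ of $i$, which gives (a). For (b), let $k=\kappa(i,j)$. If $k=\mathrm{rk}_i(t_j)$, then $r_i(k)=d(i,t_j)\le d(i,j)+\delta_j$, and $\delta_j\le d(j,t_i)\le d(i,j)+\delta_i$. If $k=\mathrm{rk}_j(t_i)$, then (a) gives $r_i(k)\le d(j,t_i)+d(i,j)\le 2d(i,j)+\delta_i$. ∎

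Our procedure maintains disjoint *clusters* of agents. Two clusters $S$ and $T$ are *separated* if
$$t_{i'}\succeq_i t_j\quad\text{and}\quad t_{j'}\succeq_j t_i\qquad\text{for all } i,i'\in S \text{ and } j,j'\in T.$$
In words, the agents of each cluster rank the favorites of their own cluster at least as high as those of the other. Any two singletons are separated. A pair of agents is *open* if they belong to two different clusters that are separated.

The procedure repeatedly merges the clusters of an open pair with the smallest mutual rank, and measures the new cluster with one query. When a pair stops being open, the measured sizes of its clusters will approximate its distance.

One obstacle is an agent who is far from all items, since her ranking and her answers may say little about the scale of her cluster. The first query lets us recognize such agents and retire them. Let the *level* $h_i$ be $\delta_i$ rounded up to an integer power of two, with $h_i=0$ if $\delta_i=0$. Then $\delta_i\le h_i\le2\delta_i$. For a set $X$ of agents, let $h(X)=\max_{i\in X}h_i$, and call $X$ *uniform* if all its members have the same level. Each cluster $X$ carries a *size* $s(X)$ and a *spokesperson*, who is a member that has answered only one query.

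> **Procedure Merge-or-Retire (MoR)**
>
> 1. Ask every agent $i$ for $\delta_i$. Create the cluster $\{i\}$ with spokesperson $i$ and size $h_i$.
> 2. While there is an open pair:
>    - **Select.** Take an open pair with minimum $\kappa$. Let $S$ and $T$ be its clusters, named so that $h(T)\ge h(S)$, and let $U=S\cup T$.
>    - **Measure.** Ask the spokesperson of $T$ for her distance $z$ to the item she ranks last in $\{t_i:i\in U\}$. Set $s(U)=\max\{s(S),\,s(T),\,2z+2h(U)\}$.
>    - **Merge.** If $U$ is uniform or $s(U)\ge24h(U)$, replace $S$ and $T$ by $U$, keeping the spokesperson of $S$. For every pair $\{i,j\}$ that has just stopped being open, set $d_0(i,j)=3\max\{s(X),s(X')\}$, where $X\ni i$ and $X'\ni j$ are the current clusters (possibly $X=X'$).
>    - **Retire.** Otherwise, delete the cluster $T$. Choose $x\in S$ with $h_x<h(U)$, and make $x$ the *proxy* of every agent in $T$.
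> 3. For each agent $i$, follow proxies until reaching an agent $\phi(i)$ who never retired. If $i$ never retired, then $\phi(i)=i$.
> 4. With the convention $d_0(i,i)=0$, return $\tilde d(i,j)=d_0(\phi(i),\phi(j))+96(\delta_i+\delta_j)$.

**Theorem 2.** *MoR makes at most two queries per agent and at most $2n-1$ in total, runs in polynomial time, and returns a $(288,\,27888)$-simulation.*

We prepare the proof with three lemmas. The *extent* $\mathrm{ext}(X)$ of a set of agents is the diameter of $X\cup\{t_i:i\in X\}$. We first show that sizes track extents.

**Lemma 2.** *Every set $X$ that is assigned a size satisfies $\mathrm{ext}(X)\le s(X)\le 2\,\mathrm{ext}(X)+2h(X)$.*

*Proof.* For a singleton we have $\mathrm{ext}(\{i\})=\delta_i\le h_i=s(\{i\})$, so both bounds hold. Now consider $U=S\cup T$. Every agent of $U$, and every favorite item of such an agent, is within $z+h(U)$ of the queried agent. Hence $\mathrm{ext}(U)\le2z+2h(U)\le s(U)$. The upper bound follows by induction, because $z\le\mathrm{ext}(U)$ and both $\mathrm{ext}$ and $h$ are monotone under inclusion. ∎

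Next we show that retired agents are represented well.

**Lemma 3.** *The agent $x$ in the Retire step always exists. Moreover, $d(i,\phi(i))\le96\delta_i$ and $\delta_{\phi(i)}\le\delta_i$ for every agent $i$.*

*Proof.* By the merging rule, every cluster $X$ is uniform or satisfies $s(X)\ge24h(X)$. In a Retire step we have $s(T)\le s(U)<24h(U)=24h(T)$. So $T$ is uniform, and all its members have level $h(U)$. Since $U$ is not uniform, some $x\in S$ has a smaller level.

For $i\in T$ we get $h_x\le h_i/2$, and hence $\delta_x\le\delta_i$. Lemma 2 gives $d(i,x)\le s(U)<24h_i$. Levels thus drop by a factor of at least two along a chain of proxies, so
$$d(i,\phi(i))\le24h_i\left(1+\tfrac12+\tfrac14+\cdots\right)=48h_i\le96\delta_i.\qquad∎$$

The last lemma is the heart of the analysis. It bounds the size of a new cluster in terms of *every* open pair that touches it. The bound does not depend on the number of earlier merges, so errors do not accumulate.

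**Lemma 4.** *Suppose that an iteration merges $S$ and $T$ into $U$. If $i\in U$ and the pair $\{i,j\}$ was open at the start of that iteration, then $s(U)\le96\,d(i,j)+48\delta_i$.*

*Proof.* The argument does not use which of $S$ and $T$ has the larger level, so we may assume that $i\in S$. Let $u\in S$ and $v\in T$ form the selected pair. Write $h=h(U)$, $k=\kappa(i,j)$ and $R=r_i(k)$. By the selection rule, $\kappa(u,v)\le k$.

Since $\{i,j\}$ is open, we have $t_u\succeq_i t_j$. As $\mathrm{rk}_i(t_j)\le k$, it follows that $d(i,t_u)\le R$, and so $d(i,u)\le R+h$. Let $\rho=d(u,t_v)$. Since $\mathrm{rk}_u(t_v)\le k$, Lemma 1(a) gives
$$\rho\le r_u(k)\le R+d(i,u)\le2R+h.$$

Because $S$ and $T$ are separated, the following hold.

- The favorite items of $S$ are within $\rho$ of $u$, so the agents of $S$ are within $\rho+h$ of $u$.
- We have $d(u,v)\le\rho+h$, and hence $d(v,t_u)\le\rho+2h$.
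- The favorite items of $T$ are therefore within $\rho+2h$ of $v$, and the agents of $T$ are within $\rho+3h$ of $v$.

Consequently,
$$\mathrm{ext}(U)\le\max\{2\rho+2h,\ 3\rho+5h,\ 2\rho+6h\}\le6R+8h,$$
and Lemma 2 yields $s(U)\le12R+18h$.

If $U$ is uniform, then $h=h_i\le2\delta_i\le2R$, so $s(U)\le48R$. Otherwise $h\le s(U)/24$, so $s(U)\le12R+\frac34s(U)$, and again $s(U)\le48R$. The claim now follows from Lemma 1(b). ∎

*Proof of Theorem 2.* Each iteration reduces the number of clusters by one, and the agent it queries is never a spokesperson again. This gives the query bounds. The running time is clearly polynomial.

Clusters only grow or disappear, so a pair that is not open never becomes open again. Let $i$ and $j$ be distinct agents who never retire. Their pair is open initially and is not open at the end, and only a merge can close it. Hence $d_0(i,j)$ is set exactly once, using some clusters $X\ni i$ and $X'\ni j$. We claim that
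$$d(i,j)\le d_0(i,j)\le288\,d(i,j)+144(\delta_i+\delta_j). \tag{3}$$

If $X=X'$, the first inequality follows from Lemma 2. Otherwise $X$ and $X'$ are not separated. Up to exchanging their roles, there are $p,p'\in X$ and $q\in X'$ with $t_q\succ_p t_{p'}$. Then $d(p,t_q)\le d(p,t_{p'})$, and
$$d(i,j)\le d(i,p)+d(p,t_{p'})+d(t_q,j)\le2\,\mathrm{ext}(X)+\mathrm{ext}(X')\le d_0(i,j).$$

For the second inequality, either $X=\{i\}$ and $s(X)\le2\delta_i$, or $X$ was created in an iteration at whose start $\{i,j\}$ was still open. Using Lemma 4 in the latter case, we get $s(X)\le96\,d(i,j)+48\delta_i$ in both. The same bound holds for $X'$ with $\delta_j$ in place of $\delta_i$. This proves (3), which also holds trivially for $i=j$.

Finally, let $i$ and $j$ be arbitrary. By Lemma 3,
$$|d(i,j)-d(\phi(i),\phi(j))|\le96(\delta_i+\delta_j).$$
Applying (3) to $\phi(i)$ and $\phi(j)$, and using $\delta_{\phi(i)}\le\delta_i$ and $\delta_{\phi(j)}\le\delta_j$, we obtain
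$$d(i,j)\le\tilde d(i,j)\le288\,d(i,j)+(288\cdot96+144+96)(\delta_i+\delta_j).\qquad∎$$

Theorems 1 and 2 together give our main bound.

**Corollary 2.** *MoR followed by MEC makes at most two queries per agent and has distortion at most $140882$, for every monotone symmetric norm.*

The same queries also serve for committee elections. There, $A$ is any finite set of alternatives and at most $k$ of them are elected. The cost of an agent is her distance to the nearest elected alternative.

**Corollary 3.** *For every $k$ and every monotone norm of the costs, a deterministic mechanism elects a committee with constant distortion using at most two queries per agent.*

*Proof.* Let $\tilde d$ be the $(\alpha,\beta)$-simulation of Theorem 2. For a nonempty set $F$ of at most $k$ agents, let $\tilde c_i(F)=\min_{j\in F}(\tilde d(i,j)+\delta_j)$. Choose $F$ to minimize $\|\tilde c(F)\|$ and elect $\{t_j:j\in F\}$. The true cost of agent $i$ is at most $\tilde c_i(F)$.

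Let $F^*$ contain, for each member $a$ of an optimal committee, an agent $j_a$ closest to $a$. If $a$ is the member nearest to $i$, then $d(i,j_a)\le2d(i,a)$ and $\delta_i,\delta_{j_a}\le d(i,a)$. Hence $\tilde c_i(F^*)\le(2\alpha+2\beta+1)\,d(i,a)$, and monotonicity completes the proof. ∎

### 4.1 Finding the Matching in Polynomial Time

For the social cost, the search performed by MEC can be avoided. We simulate the distances between agents and items as well, and solve one assignment problem on the simulated values. No further queries are needed.

Let $\tilde d$ be an $(\alpha,\beta)$-simulation and let $\gamma=\alpha+\beta/2$. The mechanism *Simulated Assignment* (SA) has three steps.

**Sites.** Process the agents in non-decreasing order of $\delta_i$. If an existing site $p$ satisfies $\tilde d(i,p)\le4\gamma\delta_i$, set $\psi(i)=p$. Otherwise make $i$ a site and set $\psi(i)=i$. Let $P$ be the set of sites. For distinct sites $p,q$, with $p$ processed later, we have
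$$(4\alpha+2\beta)\delta_p<\tilde d(p,q)\le\alpha\, d(p,q)+2\beta\delta_p.$$
Therefore
$$\max\{\delta_p,\delta_q\}<d(p,q)/4\qquad\text{and}\qquad d(p,q)\le\tilde d(p,q)\le\gamma\, d(p,q). \tag{4}$$

**Islands.** The *gap* of a nonempty set $X\subsetneq P$ is
$$g(X)=\tfrac1\gamma\min\{\tilde d(p,q):p\in X,\ q\in P\setminus X\}.$$
By (4), the gap is positive, and the true distance between $X$ and $P\setminus X$ is at least $g(X)$. Call $X$ an *island* if $\tilde d(p,p')\le g(X)/4$ for all distinct $p,p'\in X$.

If an island $X'$ meets both an island $X$ and its complement, then $g(X)\le g(X')/4$. Hence intersecting islands are nested, and gaps grow by a factor of at least 4 along any chain. An island containing $p$ consists of $p$ and the sites within some $\tilde d$-distance of $p$, so all islands can be listed in polynomial time. For each island fix a site $p_X\in X$, and let $\hat I(X)$ be the set of her $|\psi^{-1}(X)|$ favorite items.

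**Assignment.** For a site $p$ and an item $a$, define
$$Y(p,a)=\{q\in P:t_q\succeq_p a\},\qquad \lambda(p,a)=\max\{\tilde d(p,q):q\in Y(p,a)\setminus\{p\}\},$$
$$\hat d(p,a)=\lambda(p,a)+\max\{g(X): X\text{ is an island},\ p\in X,\ a\notin\hat I(X)\},$$
where an empty maximum is 0. Note that $p\in Y(p,a)$. Return a matching $M$ that minimizes $\sum_i\hat d(\psi(i),M(i))$.

Intuitively, the other sites act as distance markers along the ranking of $p$. They leave a long stretch unmarked only around an island, and there we guess that the island holds as many items as agents. The optimum pays for every wrong guess.

**Theorem 3.** *MoR followed by SA runs in polynomial time, makes at most two queries per agent, and has constant distortion for the social cost.*

*Proof.* Only the distortion remains to be bounded. For an item $a$, let $o(a)=\psi((M^*)^{-1}(a))$ and $b_a=d(o(a),a)$, and let $B=\sum_a b_a$. Since $d(i,\psi(i))\le4\gamma\delta_i$, we have $B\le(4\gamma+1)\,\mathrm{OPT}$.

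For an island $X$, let $I(X)=\{a:d(p_X,a)<g(X)/2\}$. The triangle inequality gives, for every site $p$ and item $a$:
$$\text{if exactly one of } p\in X \text{ and } a\in I(X) \text{ holds, then } d(p,a)\ge g(X)/4. \tag{5}$$
Define the *error* $e_a$ of item $a$ as the sum of $g(X)$ over the islands with $a\in I(X)\,\triangle\,\hat I(X)$.

**Claim 1.** $\sum_a e_a\le11B$.

Both $I(X)$ and $\hat I(X)$ are prefixes of the ranking of $p_X$, and $|\hat I(X)|=|\{a:o(a)\in X\}|$. So $|I(X)\triangle\hat I(X)|$ is the difference of their cardinalities. This is at most the number of items $a$ for which exactly one of $o(a)\in X$ and $a\in I(X)$ holds. Charge $g(X)$ to each such item. By (5), each charge to $a$ is at most $4b_a$.

The islands containing $o(a)$ form a chain. So do the islands with $a\in I(X)$: two disjoint ones would satisfy
$$\max\{g(X),g(X')\}\le d(p_X,p_{X'})<g(X)/2+g(X')/2,$$
which is impossible. Along each chain the gaps grow by a factor of at least 4. The total charge to $a$ is therefore at most $2\cdot\frac43\cdot4b_a\le11b_a$, which proves the claim.

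**Claim 2.** $\hat d(p,a)\le(2\gamma+4)\,d(p,a)+e_a$.

For $q\in Y(p,a)\setminus\{p\}$, (4) gives $d(p,q)\le d(p,a)+\delta_q\le d(p,a)+d(p,q)/4$. Hence $\lambda(p,a)\le\frac43\gamma\, d(p,a)$. Next, let $X\ni p$ be an island with $a\notin\hat I(X)$. If $a\in I(X)$, then $g(X)\le e_a$. Otherwise $g(X)\le4d(p,a)$ by (5). This proves the claim.

**Claim 3.** $d(p,a)\le20\gamma^2\,(\hat d(p,a)+e_a+b_a)$.

Write $\Delta=d(p,a)$, $Y=Y(p,a)$ and $\lambda=\lambda(p,a)$. We may assume that both $\lambda$ and $b_a$ are smaller than $\Delta/(20\gamma^2)$, since otherwise the claim holds. Every site in $Y$ is within $\lambda$ of $p$. Thus $o(a)\notin Y$, as otherwise $\Delta\le\lambda+b_a<\Delta$. In particular, $Y\ne P$.

Every site $q\notin Y$ satisfies $\Delta\le d(p,t_q)\le\frac54d(p,q)$ by (4). The distance between $Y$ and $P\setminus Y$ is therefore at least $\frac45\Delta-\lambda\ge\frac34\Delta$, and so $g(Y)\ge3\Delta/(4\gamma)$. For distinct $q,q'\in Y$ we have
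$$\tilde d(q,q')\le2\gamma\lambda\le\frac{\Delta}{10\gamma}\le\frac{g(Y)}4,$$
so $Y$ is an island.

Since $o(a)\notin Y$ and $b_a<g(Y)/4$, (5) implies that $a\notin I(Y)$. If $a\in\hat I(Y)$, then $e_a\ge g(Y)$. Otherwise $\hat d(p,a)\ge g(Y)$. In both cases $\Delta\le\frac43\gamma\,(\hat d(p,a)+e_a)$, which proves the claim.

We now combine the claims. Comparing $M$ with $M^*$ and using Claims 1 and 2, the simulated cost of $M$ is at most $(2\gamma+15)B$. Claims 1 and 3 then give
$$\|c(M)\|_1\le\sum_i d(i,\psi(i))+\sum_i d(\psi(i),M(i))\le4\gamma\,\mathrm{OPT}+20\gamma^2(2\gamma+27)B=O(\gamma^4)\cdot\mathrm{OPT}.$$
By Theorem 2, $\gamma$ is an absolute constant. ∎

## 5 Lower Bounds

We now show that the number of queries cannot be reduced by more than a constant factor. We use the following fact, which Anari et al. (2023) establish in the proof of their ordinal lower bound.

**Lemma 5** (Anari et al., 2023). *For every integer $L\ge0$ there is a profile of rankings with $2^L$ agents and $2^L$ items with the following property. For every matching $M$ there is a consistent pseudometric, with all distances at most 2, in which the optimal social cost is 1 and the social cost of $M$ is at least $2L+1$.*

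Our instance contains so many copies of this profile that one of them escapes all queries.

**Theorem 4.** *Let $0\le q<n$. A deterministic mechanism that queries at most $q$ of the $n$ agents, however often, has distortion at least $2\lfloor\log_2\frac n{q+1}\rfloor+1$ for the social cost.*

*Proof.* Let $L=\lfloor\log_2\frac n{q+1}\rfloor$. Form $q+1$ blocks, each a copy of the profile of Lemma 5, and put any remaining agents and items into one further block. Every agent ranks the items of her own block first. Run the mechanism on the pseudometric with distance 0 inside blocks and $2L+2$ between blocks, and let $M$ be its output.

Some copy $G$ contains no queried agent. Replace the distances inside $G$ by any of the pseudometrics of Lemma 5. The result is again a pseudometric consistent with the rankings, and its optimal social cost is 1. No answer has changed, so the mechanism still returns $M$.

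If $M$ matches an agent outside her block, its cost is at least $2L+2$. Otherwise $M$ induces a matching of $G$, and we choose the pseudometric that Lemma 5 provides for this matching. The cost of $M$ is then at least $2L+1$. ∎

Together with Theorem 3, this determines the query complexity of constant distortion.

**Corollary 4.** *For every sufficiently large constant $\rho$, deterministic mechanisms need $\Theta(n)$ queries in total to achieve distortion $\rho$ for the social cost. The upper bound is attained with at most two queries per agent.*

## 6 Conclusions and Directions for Future Research

We showed that two value queries per agent remove all dependence on $n$ from the distortion of metric matching. This separates the metric setting from the utilitarian one, where logarithmically many queries per agent are necessary. The proof has two independent parts: approximate distances between agents are enough to find a good matching, and two queries per agent are enough to obtain them.

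The exact number of queries is now either one or two. Our first query identifies unreliable agents and our second measures a scale. We suspect that one query can do both jobs.

**One-Query Conjecture.** *Some deterministic mechanism achieves constant distortion for the social cost with one value query per agent.*

A second direction is to reduce the constants. In particular, we do not know whether distortion $1+\varepsilon$ is achievable with a number of queries per agent that depends only on $\varepsilon$. It would also be interesting to find the optimal distortion when the distances between agents are known, and to decide whether constant distortion is compatible with truthfulness.
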